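\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}

\title{The Inverse Problem for Backward Stochastic Differential Equations Driven by $G$-Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a $d$-dimensional diffusion driven by a $G$-Brownian motion $B$ whose variance level is uncertain, and let
\begin{align*}
Y_t=\varphi(X_T)&+\int_t^Tf(r,X_r,Y_r,Z_r)dr+\int_t^Tg(r,X_r,Y_r,Z_r)d\langle B\rangle_r\\
&-\int_t^TZ_rdB_r-(K_T-K_t).
\end{align*}
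All coefficients are unknown. Only the numbers $Y_0$ are observed, as $\varphi$ varies, for one maturity and one initial state. For coefficients that are spatially homogeneous at infinity and generators that are asymptotically linear, we prove that these numbers determine all solutions at all times and states, up to a change of variables. In the absence of drift and of linear terms in the generators, they determine the two extreme local covariance matrices and both generators up to a deterministic change of time. Without volatility uncertainty this is false.
\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30, 35R30

\section{Introduction}

A backward stochastic differential equation (BSDE) on Wiener space,
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^Tf(r,Y_r,Z_r)dr-\int_t^TZ_rdB_r,
\end{equation}
turns a claim $\xi$ into a price process $Y$. The direct problem, to find $(Y,Z)$ from $f$ and $\xi$, was solved by Pardoux \& Peng \cite[1990]{PP}. The inverse problem is to find the equation from its prices. Peng \cite[2006, Section 3]{Peng06} stated it as an open problem when only prices quoted in a market may be used.

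Much is known when more data are allowed. Briand et al.\ \cite[2000]{BCHMP} recover the generator from conditional prices over short time intervals. Shi, Fan \& Jiang \cite[2026]{SFJ} show that the initial values $Y_0$ suffice when $\xi$ ranges over general terminal variables. Quoted claims, however, are mostly European, that is, of the form $\xi=\varphi(X_T)$. The dynamics of $X$ are unknown as well. In one dimension, Dupire \cite[1994]{Dup} recovers a local volatility $\sigma(t,x)$ from European prices of \emph{all} maturities. In a linear model, one maturity reveals only the law of $X_T$, and infinitely many local volatilities share that law.

The purpose of this paper is to show that volatility uncertainty removes this obstruction. Let $B$ be a $d$-dimensional $G$-Brownian motion in the sense of \cite{Peng10}, with
\[
G(A)=\tfrac12\big(\overline\sigma^2(\tr A)^+-\underline\sigma^2(\tr A)^-\big),\qquad 0<\underline\sigma<\overline\sigma .
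\]
Then $\langle B^i,B^j\rangle=\delta_{ij}\langle B\rangle$ for a scalar process $\langle B\rangle$. For $d=1$ this is the general non-degenerate, nonlinear $G$-Brownian motion. Consider
\begin{equation}\label{gbsde}
\begin{aligned}
dX_t&=\mu(t,X_t)dt+\sigma(t,X_t)dB_t,\qquad X_0=0,\\
-dY_t&=f(t,X_t,Y_t,Z_t)dt+g(t,X_t,Y_t,Z_t)d\langle B\rangle_t-Z_tdB_t-dK_t,
\end{aligned}
\end{equation}
where $Y_T=\varphi(X_T)$ and $K$ is a decreasing $G$-martingale. Hu, Ji, Peng \& Song proved that such backward equations are well posed \cite[2014]{HJPS} and established their Feynman--Kac formula \cite[2014]{HJPS2}. In terms of the time to maturity $s=T-t$, one has $Y_t=u(T-t,X_t)$, where
\begin{equation}\label{pde}
\partial_su=F[u]:=\max_{\pm}\big\{L_\pm u+f_\pm(s,x,u,Du)\big\},\qquad u(0,\cdot)=\varphi .
\end{equation}
Here $L_\pm$ are linear elliptic operators corresponding to the largest and the smallest variance. Our data are the numbers $\Phi(\varphi)=Y_0=u(T,0)$.

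The main result, Theorem \ref{main}, states that $\Phi$ determines $L_\pm$ and all solutions of (\ref{pde}), up to a change of the variables $s$, $x$ and $u$. If $L_\pm$ have no lower order terms, then $\Phi$ determines their matrices $a_\pm(s,x)$ and the generators $f_\pm(s,x,y,z)$ up to a deterministic change of time. Thus European prices at a single date fix the local volatilities, the local correlations and the width of the uncertainty. In particular, the sublinear distribution of the one random vector $X_T$ determines the dynamics of the whole process, up to its clock. Theorem \ref{classical} answers Peng's question for classical Markovian BSDEs whose linear part is known and whose remaining generator vanishes at infinity.

The proof has two new ingredients. The first is a way to switch the nonlinearity off. We add to $\varphi$ a small multiple of a steep exponential. It is negligible up to a chosen value $s_0$ of $s$, and afterwards it forces the equation to be linear. After its price is subtracted, what remains is a linear average of $u(s_0,\cdot)$. The second ingredient is that the switch reaches different points at slightly different times. The delay is a distance function from infinity for the unknown Riemannian metric $a_+^{-1}$. Its effect on the price is a weighted integral of $\partial_su-L_+u$. When $f_\pm=0$, this quantity is the rate at which $K$ decreases under the largest variance. In this way the decreasing $G$-martingale becomes observable, point by point.

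We now compare with earlier work. He \& Hu \cite[2013]{HH} recover the generators of a $G$-BSDE with known $G$, from solutions on short time intervals. Song \cite[2014]{Song} proved that the convolution of two one-dimensional $G$-normal distributions is $G$-normal only if their variance ratios agree, and that convolution is not commutative. This already shows that a terminal sublinear distribution retains some information about the past. Among inverse problems for PDEs, the closest results are those of Salo \& Tzou \cite[2022]{ST}, who recover a semilinear term from measurements at one point, and of Alberola, Aroua \& Caro \cite[2026]{AAC}, who study the recovery of a potential from the full initial-to-final map of a heat operator. The principal part is known in both. Here it is unknown, anisotropic and time dependent.

Several ideas are borrowed. The use of a nonlinearity to create sources inside a medium is due to Kurylev, Lassas \& Uhlmann \cite{KLU}, who linearize around small solutions. Exponential solutions are classical in inverse problems \cite{SU}. We compute their phases by the method of \cite{EI,BP}. The identification of points by distance functions follows the boundary distance representation in \cite{KKL}.

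The result has limits. For $d\geq2$ it does not cover every set of covariance matrices. It excludes generators such as $|z|$ that are not asymptotically linear. It is a uniqueness theorem, and we prove no stability estimate.

Section 2 fixes the assumptions and collects the tools. Section 3 contains the estimates for exponential terminal values. The two uniqueness theorems are proved in Section 4.

\section{Preliminaries}

\begin{definition}
A model consists of $T>0$, operators
$L_\pm u=\tr(a_\pm D^2u)+b_\pm\cdot Du+c_\pm u$ on $[0,T]\times\R^d$, and functions $f_\pm(s,x,y,z)$, such that:
\begin{description}
\item[(H1)] $a_\pm,b_\pm,c_\pm$ are smooth, and for some $R$ they equal functions $a_\pm^\infty,b_\pm^\infty,c_\pm^\infty$ of $s$ alone when $|x|\geq R$;
\item[(H2)] $a_-$ and $a_+-a_-$ are symmetric and positive definite;
\item[(H3)] $f_\pm$ are bounded and Lipschitz, and $f_+(s,x,y,z)\to0$ as $\min(y,|z|)\to+\infty$.
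\end{description}
A model is homogeneous if $f_\pm=0$.
\end{definition}

\begin{remark}
Equation (\ref{gbsde}) corresponds to
\[
L_\pm u+f_\pm=v_\pm\big(\tfrac12\tr(\sigma\sigma^{\top}D^2u)+g\big)+\mu\cdot Du+f,
\qquad v_+=\overline\sigma^2,\quad v_-=\underline\sigma^2,
\]
with $f,g$ evaluated at $(T-s,x,u,\sigma^\top Du)$. Suppose that $\sigma$ is invertible and that $f,g$ are linear in $(y,z)$ up to bounded Lipschitz terms that vanish for large $|z|$. If $\sigma$, $\mu$ and the linear coefficients are as in (H1), we obtain a model. A model need not have proportional matrices $a_\pm$.
\end{remark}

\begin{definition}
Let $\theta:[0,T']\to[0,T]$ be a smooth increasing diffeomorphism. The time change of a model by $\theta$ has the operators $\theta'(s)L_\pm(\theta(s))$ and the generators $\theta'(s)f_\pm(\theta(s),\cdot)$.
\end{definition}

A time change replaces $u(s,x)$ by $u(\theta(s),x)$, so it preserves $\Phi$.

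A function has \emph{exponential growth} if it is bounded by $Ce^{C|x|}$. Let $\mathcal D$ be the space of smooth functions on $\R^d$ all of whose derivatives have exponential growth. We use the following form of the Evans--Krylov theory.

\begin{theorem}\label{reg}
(\cite{Wang,CKS}, \cite[Chapter XIV]{Lie})
\begin{description}
\item[(a)] Let $u$ solve an equation of the form $\partial_su=F[u]$ in $(-1,0]\times B_1$, with bounded Lipschitz $a_\pm,b_\pm,c_\pm,f_\pm$ and uniformly elliptic $a_\pm$. For some $\alpha>0$, the $C^{1+\alpha/2,2+\alpha}$ norm of $u$ on $(-1/4,0]\times B_{1/2}$ is bounded in terms of these bounds and $\sup|u|$. The bound for the H\"older norm of $Du$ does not involve the Lipschitz constants of $f_\pm$.
\item[(b)] For every model and every $\varphi\in\mathcal D$, equation (\ref{pde}) has a unique solution $u^\varphi\in C^{1,2}([0,T]\times\R^d)$ such that $u^\varphi$, $Du^\varphi$ and $D^2u^\varphi$ have exponential growth.
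\end{description}
\end{theorem}

The passage from bounded data to $\mathcal D$ in (b) is by truncation. The local estimates, including those at $s=0$, are linear in $1+\sup|u|$, since $u/M$ solves an equation with the same bounds for $M\geq1$.

\begin{lemma}\label{rep}
Let $U\in C^{1,2}([0,T]\times\R^d)$ and $r=F[U]-\partial_sU$ have exponential growth, and put $v=u^\varphi-U$. For each $(s,x)$ there are an It\^o process $\xi$ with $\xi_0=x$ and a positive process $\Lambda$ such that
\begin{equation}\label{repf}
v(s,x)=E\Big[\Lambda_s\,v(0,\xi_s)+\int_0^s\Lambda_t\,r(s-t,\xi_t)dt\Big].
\end{equation}
The coefficients of $\xi$ are bounded, its diffusion matrix is uniformly elliptic, and $|\log\Lambda_t|\leq Ct$. All these bounds depend only on the model.
\end{lemma}

\begin{proof}
The difference of two maxima is a convex combination of the differences of their entries. Hence $\partial_sv=\tr(aD^2v)+b\cdot Dv+cv+r$, with bounded Borel coefficients and $a_-\leq a\leq a_+$. By \cite[Theorem 2.6.1]{Kry}, the equation
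$d\xi_t=b(s-t,\xi_t)dt+\sqrt{2a(s-t,\xi_t)}\,dB^0_t$,
with $B^0$ a classical Brownian motion, has a weak solution. Apply It\^o's formula with $\Lambda_t=\exp\int_0^tc(s-t',\xi_{t'})dt'$.
\end{proof}

Since $\sup_t|\xi_t-x|$ has uniformly Gaussian tails, Lemma \ref{rep} has three consequences.
\begin{description}
\item[(C1)] If $\varphi_j\in C_c^\infty$ are the usual cut-offs of $\varphi\in\mathcal D$, then $u^{\varphi_j}\to u^\varphi$ pointwise.
\item[(C2)] If $u_0^\varphi$ is the solution with $f_\pm$ replaced by $0$, then $|u^{M\varphi}-Mu_0^\varphi|\leq C$ for all $M>0$.
\item[(C3)] In a homogeneous model, $u^\varphi$ has Gaussian decay when $\varphi\in C_c^\infty$.
\end{description}

Besides the Harnack inequality and the interior estimates for linear equations, we need four classical facts.
\begin{description}
\item[(F1)] The solution operator $P^\pm_{r,s}$ of $\partial_s-L_\pm$ from time $r$ to time $s>r$ has a positive smooth kernel $\Gamma_\pm(s,x;r,y)$. The kernel and its derivatives have Gaussian decay in $x-y$ \cite{Fri}.
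\item[(F2)] Let $\xi$ have bounded drift and a bounded, uniformly elliptic diffusion matrix. Let $S$ be a Borel subset of a bounded cylinder. The expected time that $(t,\xi_t)$ spends in $S$ before leaving the cylinder is at most $C|S|^{1/(d+1)}$ \cite[Section 2.2]{Kry}.
\item[(F3)] A nonnegative solution of the heat equation on $(-\infty,0)\times\R^d$ is a mixture of the functions $e^{p\cdot x+|p|^2t}$ \cite{LZ}. In particular it is convex in $x$.
\item[(F4)] Let $N$ be a second order elliptic operator with smooth real coefficients that are constant outside a ball. If $Nv=0$ on $\R^d$ and $v$ has Gaussian decay, then $v=0$.
\end{description}
For (F4), let $N^\infty$ be the constant coefficient operator at infinity. Then $N^\infty v$ has compact support and the Fourier transform of $v$ is entire. So $v$ has compact support by \cite[Theorem 7.3.2]{Hor}, and it vanishes by unique continuation \cite{Aro}.

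The following notation is used throughout.
\begin{itemize}
\item $N=L_+-L_-$. This operator is uniformly elliptic by (H1) and (H2).
\item $k^\varphi=\partial_su^\varphi-L_+u^\varphi$.
\item $f_\pm[U]=f_\pm(s,x,U,DU)$.
\item $A^\pm_p(s)=\int_0^s\langle a^\infty_\pm(r)p,p\rangle dr$.
\item $\rho_s=\Gamma_+(T,0;s,\cdot)$ for $s<T$.
\end{itemize}

\section{A priori estimates}

Fix a sign $\pm$, and drop it from $L,a,b,c,P,A_p$ when there is no ambiguity. For $p\neq0$, let $e_n^p$ solve $\partial_se=Le$ with $e(0,x)=e^{np\cdot x}$. A \emph{wave} of sign $\pm$ is a sequence
\[
w_n=\sum_{i=1}^m M_{i,n}\,e_n^{p_i},\qquad M_{i,n}>0,
\]
where $p_1,\dots,p_m$ do not depend on $n$. We write $\beta_n=w_n(0,\cdot)\in\mathcal D$.

\begin{lemma}\label{LY}
There is a constant $C$, depending only on the model and on $p_1,\dots,p_m$, such that for large $n$, on $[0,T]\times\R^d$,
\begin{equation}\label{ly}
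C^{-1}\leq\frac{\partial_sw_n}{n^2w_n}\leq C,\qquad
C^{-1}\leq\frac{Nw_n}{n^2w_n}\leq C,\qquad |Dw_n|\leq Cnw_n .
\end{equation}
In particular, $u^{\pm\beta_n}=\pm w_n$ in a homogeneous model.
\end{lemma}

\begin{proof}
It suffices to treat $e_n=e_n^p$. Put $q=\partial_se_n/(n^2e_n)$. For fixed $n$, the function $e^{-np\cdot x}e_n$ is bounded away from zero and is bounded together with all its derivatives. So $q$ and $D\log e_n$ are bounded and Lipschitz. Moreover $q(0,\cdot)=\langle ap,p\rangle+O(1/n)$. Fix a large $M$ and a small $\varepsilon>0$. Let $T_n\leq T$ be the largest time such that $0\leq q\leq M$ on $[0,T_n]\times\R^d$.

We claim that for large $n$,
\begin{equation}\label{conv}
D^2e_n\geq-\varepsilon n^2e_nI,\qquad |De_n|\leq C_Mne_n\qquad\text{on }[0,T_n]\times\R^d.
\end{equation}
It is enough to check this along a subsequence of any sequence $(s_n,x_n)$ with $s_n\leq T_n$. The functions
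\[
H_n(t,y)=e_n(s_n+t/n^2,x_n+y/n)/e_n(s_n,x_n),\qquad -n^2s_n\leq t\leq0,
\]
solve linear equations which converge, along a subsequence, to $\partial_tH=\tr(a_0D^2H)$ with $a_0$ constant. If $n^2s_n$ is bounded, the initial values are multiples of $e^{p\cdot y}$, and $H_n(0,\cdot)\to e^{p\cdot y}$ in $C^2_{loc}$. If $n^2s_n\to\infty$, the Harnack inequality bounds $H_n$ locally in $\{t<0\}$, and $q\leq M$ extends the bound to $t=0$. A subsequence then converges in $C^2_{loc}$ to a nonnegative ancient solution, which is convex by (F3). This proves (\ref{conv}).

By the equation, $\tr(aD^2e_n)=(q+O(C_M/n))n^2e_n$. With (\ref{conv}), this gives, for large $n$,
\[
|D^2e_n|\leq C(q+\varepsilon)n^2e_n,\qquad Ne_n\geq(C^{-1}q-C\varepsilon)n^2e_n,
\]
where $C$ depends neither on $M$ nor on $\varepsilon$. Differentiating the equation in $s$, we get
\[
\big|\partial_sq-\tr(aD^2q)-(b+2aD\log e_n)\cdot Dq\big|
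=\frac{|(\partial_sL)e_n|}{n^2e_n}\leq C(q+\varepsilon).
\]
By the maximum principle, on $[0,T_n]\times\R^d$,
\[
e^{-CT}\inf q(0,\cdot)\leq q+\varepsilon\leq e^{CT}\big(\sup q(0,\cdot)+\varepsilon\big).
\]
For $M$ large and $\varepsilon$ small, $q$ therefore lies between $M/2$ and a positive constant that does not depend on $\varepsilon$. Hence $T_n=T$, and (\ref{ly}) follows.
\end{proof}

Let $(s_n,x_n)$ be any sequence with $\inf s_n>0$. By (\ref{ly}) and interior estimates, the functions
\begin{equation}\label{blow}
w_n(s_n+t/n^2,x_n+y/n)/w_n(s_n,x_n),\qquad t\leq0,
\end{equation}
are precompact in $C^2_{loc}$. Each limit $H$ satisfies $|DH|\leq CH$, and $D^2H$ vanishes nowhere. Also $\tr(\kappa D^2H)\geq H/C$, where $\kappa$ is the corresponding limit of $(a_+-a_-)(s_n,x_n)$.

\begin{lemma}\label{micro}
Let $w_n$ be a wave of sign $\pm$ and let $\delta>0$.
\begin{description}
\item[(i)] Let $s_n\geq\delta$ and $\omega_n=w_n(s_n,x_n)$, and assume that $\inf_n n\omega_n>0$ and that $x_n$ is bounded. Let $\ell$ be an affine function of $x$. Let $u_n$ be solutions of $\partial_su=F[u]$ such that
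\[
u_n=\ell\pm w_n+o(\omega_n)\quad\text{uniformly on }(s_n-n^{-2},s_n]\times B_{1/n}(x_n).
\]
Then $\pm Nu_n(s_n,x_n)\to+\infty$, and $|Du_n(s_n,x_n)-D\ell|\leq Cn\omega_n$ for large $n$. The constant $C$ depends only on that of Lemma \ref{LY}.
\item[(ii)] Let $S_n=\{(s,x):s\geq\delta,\ |Dw_n|\leq w_n\}$. Then $I_{S_n}\to0$ locally in measure. Moreover,
\[
E\int_JI_{S_n}(s-t,\xi_t)dt=o(|J|),
\]
uniformly over $s$, over intervals $J\subset[0,s]$ with $|J|\geq n^{-2}$, and over the processes $\xi$ of Lemma \ref{rep}.
\end{description}
\end{lemma}

\begin{proof}
(i) The functions $U_n(t,y)=(u_n-\ell)(s_n+t/n^2,x_n+y/n)/\omega_n$ are bounded on the unit cylinder. They solve equations as in Theorem \ref{reg}(a), whose generators have supremum and Lipschitz constant $O(1/n)$. So, along subsequences, $U_n(0,\cdot)\to\pm H(0,\cdot)$ in $C^2$ near $0$, where $H$ is a limit of (\ref{blow}). Since $n^2\omega_n\to\infty$, both assertions follow by scaling back.

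(ii) For each limit $H$, the set $\{DH=0\}$ is null, because $D^2H=0$ almost everywhere on it. Hence, for fixed $M$, the relative measure of $S_n$ in cylinders of height $n^{-2}$ and radius $M/n$ tends to zero uniformly. This gives the first assertion. During a time interval of length $n^{-2}$, the process $\xi$ moves by more than $M/n$ with conditional probability at most $C/M^2$. Apply (F2), conditionally and after rescaling, on each such interval. Then let $n\to\infty$ and $M\to\infty$.
\end{proof}

Next we determine the phase of $e_n^p$. Fix $s_0\in(0,T)$. Let $\mathbf d$ be the distance of the Riemannian metric $a(s_0,\cdot)^{-1}$, and let
\[
\mathcal E=\{p:\langle a^\infty(s_0)p,p\rangle=1\},\qquad \Sigma_{p,r}=\{y:p\cdot y=r\}.
\]
For $p\in\mathcal E$, define
\begin{equation}\label{buse}
\phi_p(x)=r-\mathbf d(x,\Sigma_{p,r})+\int_0^{s_0}b^\infty(s)\cdot p\,ds,\qquad r\geq\max(p\cdot x,R|p|).
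\end{equation}
The metric is constant on $\{p\cdot y\geq R|p|\}$, so the right side does not depend on $r$.

\begin{lemma}\label{phase}
For every $p\neq0$ and large $n$,
\begin{equation}\label{rough}
|\log e_n^p(s,x)-n^2A_p(s)-np\cdot x|\leq Cn\qquad\text{on }[0,T]\times\R^d.
\end{equation}
If $p\in\mathcal E$ and $(s_n,x_n)\to(s_0,x)$, then
\begin{equation}\label{fine}
n^{-1}\log e_n^p(s_n,x_n)-nA_p(s_n)\to\phi_p(x).
\end{equation}
\end{lemma}

\begin{proof}
Write $e_n^p=\exp(m_n+n\psi_n)$, where
$m_n(s)=n^2A_p(s)+\int_0^s(nb^\infty\cdot p+c^\infty)dr$.
For a function $\zeta$ of one variable and $e=\exp(m_n+n\zeta(p\cdot x))$,
\[
\frac{Le-\partial_se}{e}
=n^2\big[\langle ap,p\rangle\zeta'^2-\langle a^\infty p,p\rangle\big]
+n\big[\langle ap,p\rangle\zeta''+(\zeta'b-b^\infty)\cdot p\big]+c-c^\infty .
\]
Define $\overline\zeta$ and $\underline\zeta$ by
$\overline\zeta'(r)=e^{-M/\cosh r}$ and $\underline\zeta'(r)=e^{M/\cosh r}$,
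normalized so that $\zeta(r)-r\to0$ as $r\to+\infty$. Then
$r-C\leq\underline\zeta(r)\leq r\leq\overline\zeta(r)\leq r+C$,
and both functions satisfy $|\zeta''|\leq C|\zeta'-1|$.

Choose $M$ large. For $|x|\leq R$, the first bracket is then bounded away from zero, negative for $\overline\zeta$ and positive for $\underline\zeta$. For $|x|\geq R$, it equals $\langle a^\infty p,p\rangle(\zeta'^2-1)$, the second bracket is $O(|\zeta'-1|)$, and $c=c^\infty$. For large $n$ we thus have a supersolution and a subsolution. Consequently
\[
\underline\zeta(p\cdot x)\leq\psi_n(s,x)\leq\overline\zeta(p\cdot x),
\]
which proves (\ref{rough}).

The function $\psi_n$ satisfies
\[
\langle aD\psi_n,D\psi_n\rangle-\langle a^\infty p,p\rangle
=n^{-1}\big(\partial_s\psi_n-\tr(aD^2\psi_n)-b\cdot D\psi_n\big)+O(1/n).
\]
Let $\overline\psi$ and $\underline\psi$ be the restrictions to $s=s_0$ of its upper and lower half-relaxed limits. The limiting equation has no time derivative, so the viscosity inequalities hold on each time slice; to see this, penalize by $(s-s_0)^2/\varepsilon$. Thus a smooth function touching $\overline\psi$ from above has Riemannian gradient of length at least $1$. One touching $\underline\psi$ from below has gradient of length at most $1$.

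The second property says that $\underline\psi$ is $1$-Lipschitz for $\mathbf d$. The first gives
\[
\max_{\mathbf d(x,y)\leq t}\overline\psi(y)\geq\overline\psi(x)+t .
\]
Indeed, subtract from $\overline\psi$ a smooth approximation of $(1-\varepsilon)\mathbf d(x,\cdot)$ whose gradient has length less than $1$. The maximum over the ball must then lie on its boundary. With $t=\mathbf d(x,\Sigma_{p,r})$ and $r$ large, we obtain
\[
\underline\zeta(r)-\mathbf d(x,\Sigma_{p,r})\leq\underline\psi(x)\leq\overline\psi(x)\leq\overline\zeta(r)-\mathbf d(x,\Sigma_{p,r}).
\]
Letting $r\to\infty$ proves (\ref{fine}).
\end{proof}

\begin{lemma}\label{sep}
Let $(p_j)$ be a dense sequence in $\mathcal E$. The map $\Xi(x)=(\phi_{p_j}(x))_{j\geq1}$ is a homeomorphism of $\R^d$ onto a closed subset of $\R^{\mathbb N}$.
\end{lemma}

\begin{proof}
The map is continuous. It is proper, because $\phi_p(x)-p\cdot x$ is bounded by Lemma \ref{phase}. It remains to prove injectivity. After a linear change of coordinates, we may assume that $a^\infty(s_0)=I$, so that $\mathcal E$ is the unit sphere. We may omit the integral in (\ref{buse}), which does not depend on $x$.

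Let $\Xi(x)=\Xi(x')$ and fix $r>\max(R,|x|,|x'|)$. A shortest geodesic from $x$ to $\Sigma_{p,r}$ arrives at some point $y$ with velocity $p$, and $y$ is bounded uniformly in $p$. For $p'$ near $p$ we have $p'\cdot y>R$, and hence
\begin{equation}\label{supp}
\phi_{p'}(x)\geq\phi_{p'}(y)-\mathbf d(x,y)=p'\cdot y-\mathbf d(x,y),
\end{equation}
with equality at $p'=p$. Therefore $p\mapsto\phi_p(x)$ is Lipschitz, and $\phi_p(x)=\phi_p(x')$ for all $p\in\mathcal E$.

Choose a point $p$ at which this function is differentiable. By (\ref{supp}), its tangential gradient is $y-rp$. So the geodesics from $x$ and from $x'$ arrive at the same point $y$. (If $d=1$, this is automatic.) They arrive with the same velocity and have the same length. Hence $x=x'$.
\end{proof}

We now add a wave to the terminal value. Let $\varphi\in\mathcal D$ and $u=u^\varphi$, and put
\[
v_n=u^{\varphi\pm\beta_n}-u\mp w_n .
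\]
Lemma \ref{rep} applies with $U=u\pm w_n$. Here $v_n(0,\cdot)=0$, and the residual is
\begin{equation}\label{res}
r_n=\max\big\{f_\pm[u\pm w_n],\ \mp Nu-Nw_n+f_\mp[u\pm w_n]\big\}-(\partial_su-L_\pm u).
\end{equation}
This expression vanishes when $w_n$ is replaced by $0$. Since $Nw_n\geq0$ and $f_\pm$ are bounded and Lipschitz, (\ref{ly}) gives
\begin{equation}\label{resb}
|r_n(s,x)|\leq Ce^{C|x|}\min\big(1,n^2w_n(s,x)\big).
\end{equation}

\begin{proposition}\label{switch}
Assume that the sign is $+$ or that the model is homogeneous. Let $\alpha>0$ and $w_n=e^{-n^2\alpha}e_n^p$. Let $s_0$ be the largest $s\leq T$ with $A_p(s)\leq\alpha$. Then for $s_0\leq s\leq T$ and all $x$,
\[
V_n(s,x):=u^{\varphi\pm\beta_n}(s,x)\mp w_n(s,x)\ \to\ \big(P^\pm_{s_0,s}u^\varphi(s_0,\cdot)\big)(x).
\]
On each compact subset of $(s_0,T]\times\R^d$ and for large $n$, the maximum in $F[u^{\varphi\pm\beta_n}]$ is attained by the entry of sign $\pm$. In a homogeneous model the convergence holds in $C^2$ on such sets.
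\end{proposition}

\begin{proof}
By (\ref{rough}), $n^2w_n\to0$ locally uniformly on $\{s<s_0\}$, and $w_n\to\infty$ locally uniformly on $\{s>s_0\}$. From (\ref{repf}) and (\ref{resb}),
\begin{equation}\label{vb}
|v_n(s,x)|\leq Ce^{C|x|},\qquad \limsup_n|v_n(s,x)|\leq Ce^{C|x|}(s-s_0)^+ .
\end{equation}
In particular $V_n=u+v_n$ is locally bounded, and the assertion for $s=s_0$ holds.

Lemma \ref{micro}(i), with $\ell=0$, shows that $\pm Nu^{\varphi\pm\beta_n}\to\infty$ locally uniformly on $\{s>s_0\}$. This proves the assertion about the maximum. So, on compact subsets of $\{s>s_0\}$ and for large $n$,
\[
\partial_sV_n=L_\pm V_n+f_\pm[V_n\pm w_n].
\]
By linear interior estimates, $V_n$ is locally precompact and $DV_n$ is locally bounded. In a homogeneous model the last term is zero, and we have precompactness in $C^2$. For the sign $+$, the last term is bounded and tends to zero in measure, by (H3) and Lemma \ref{micro}(ii). Hence every limit solves $\partial_sV=L_\pm V$. By (\ref{vb}), it has exponential growth and takes the value $u(s_0,\cdot)$ at $s_0$. This identifies the limit.
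\end{proof}

The next proposition describes the switch on the time scale $1/n$.

\begin{proposition}\label{front}
Let $s_0\in(0,T)$, let $p_1,\dots,p_m\in\mathcal E$, and let $\gamma_{i,n}\to\gamma_i$. Put
\[
w_n=\sum_{i=1}^m e^{-n^2A_{p_i}(s_0)-n\gamma_{i,n}}e_n^{p_i},\qquad
\tau(x)=\max_i\big(\phi_{p_i}(x)-\gamma_i\big).
\]
Then $|nv_n(s,x)|\leq Ce^{C|x|}$ for $s\leq s_0$. Let $x_n\to x$ and $0\leq s_0-s_n=o(1/n)$. If the sign is $+$, or if $\tau(x)\leq0$, then
\begin{equation}\label{dur}
nv_n(s_n,x_n)\to-\tau(x)^+\,k^\varphi(s_0,x).
\end{equation}
\end{proposition}

\begin{proof}
For $s\leq s_0$, formula (\ref{repf}) reads
\[
nv_n(s,x)=\int_0^{ns}E\big[\Lambda_{t/n}\,r_n(s-t/n,\xi_{t/n})\big]dt .
\]
By (\ref{rough}), $n^2w_n(s-t/n,y)\leq\exp\big(n(C+C|y|-t/C)\big)$. Since $\min(1,e^{nz})\leq e^z$, estimate (\ref{resb}) gives
\[
|r_n(s-t/n,y)|\leq Ce^{C|y|-t/C}.
\]
This proves the bound on $nv_n$. It also shows that the integrand is uniformly integrable in $(t,\omega)$, with uniformly small tails in $t$.

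Now start at $(s_n,x_n)$. For fixed $t$ we have $\xi_{t/n}\to x$ and $\Lambda_{t/n}\to1$ in probability. Since $A_{p_i}'(s_0)=1$, formula (\ref{fine}) gives
\[
n^{-1}\log w_n(s_n-t/n,\xi_{t/n})\to\tau(x)-t\qquad\text{in probability}.
\]
If $t>\tau(x)$, the residual tends to zero by (\ref{resb}). If $0<t<\tau(x)$, the sign is $+$, and both $w_n$ and $Nw_n$ tend to infinity. By (\ref{res}), the residual then equals $f_+[u+w_n]-k^\varphi$ with probability tending to one. The term $f_+[u+w_n]$ tends to zero off $S_n$ by (H3). The contribution of $S_n$ tends to zero by Lemma \ref{micro}(ii), applied with $J=[0,\tau(x)/n]$. This proves (\ref{dur}).
\end{proof}

\section{Uniqueness in the inverse problem}

Objects that belong to a second model carry a tilde. The two maturities are not assumed to be equal.

\begin{theorem}\label{main}
Let $d\geq1$, and let two models satisfy $\Phi(\varphi)=\tilde\Phi(\varphi)$ for all $\varphi\in C_c^\infty(\R^d)$. After a time change of the second model, $T=\tilde T$ and the following hold.
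\begin{description}
\item[(i)] There are diffeomorphisms $h_s$ of $\R^d$ and positive functions $\lambda_s$, jointly smooth on $(0,T)\times\R^d$, such that
\begin{equation}\label{concl}
\tilde u^\varphi(s,h_s(x))=\lambda_s(x)\,u^\varphi(s,x)\qquad\text{for all }\varphi\in\mathcal D .
\end{equation}
The operator $W_s\chi=(\lambda_s\chi)\circ h_s^{-1}$ satisfies $(\partial_s-\tilde L_\pm)W=W(\partial_s-L_\pm)$.
\item[(ii)] If $b_\pm=0$ and $c_\pm=0$ in both models, then the models coincide:
\[
a_\pm=\tilde a_\pm,\qquad f_\pm=\tilde f_\pm .
\]
\end{description}
\end{theorem}

\begin{proof}
By (C1), $\Phi=\tilde\Phi$ on $\mathcal D$. By (C2), the same holds for the two homogeneous models obtained by deleting the generators. Steps 1--5 concern these homogeneous models.

\medskip
Step 1. The time change.

Put $J(s,\varphi)=\big(P^+_{s,T}u^\varphi(s,\cdot)\big)(0)$. Then $J(T,\varphi)=\Phi(\varphi)$ and
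\[
\partial_sJ(s,\varphi)=\big(P^+_{s,T}k^\varphi(s,\cdot)\big)(0).
\]
Fix $\psi(x)=-e^{n_0x_1}$, with $n_0$ so large that Lemma \ref{LY} applies in both models. Then $u^\psi$ solves $\partial_su=L_-u$, and the functions
\[
k_0:=k^\psi=-Nu^\psi,\qquad \tilde k_0:=\tilde k^\psi
\]
are bounded above and below by positive multiples of $e^{n_0x_1}$. In particular, $J(\cdot,\psi)$ and $\tilde J(\cdot,\psi)$ are continuous and strictly increasing.

Let $0<s<T$ and $p\neq0$. Apply Proposition \ref{switch} in both models at the final point, with the sign $+$ and $\alpha=A_p^+(s)$. The terminal values $\beta_n$ are the same in both. Computing the limit of $\Phi(\varphi+\beta_n)-\Phi(\beta_n)$ in each model gives
\begin{equation}\label{J}
J(s,\varphi)=\tilde J(\theta_p(s),\varphi)\qquad\text{for all }\varphi\in\mathcal D,
\end{equation}
where $\theta_p(s)$ is the largest $r\leq\tilde T$ with $\tilde A^+_p(r)\leq A_p^+(s)$.

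Take $\varphi=\psi$ and use $J(T,\psi)=\tilde J(\tilde T,\psi)$. It follows that $\theta=\theta_p$ does not depend on $p$, that $\theta(s)<\tilde T$, and that $\theta(s)\to\tilde T$ as $s\to T$. Thus $A_p^+=\tilde A_p^+\circ\theta$, and $\theta$ is a smooth diffeomorphism of $[0,T]$ onto $[0,\tilde T]$. We apply this time change to the second model. From now on $T=\tilde T$, $A_p^+=\tilde A_p^+$ and $J=\tilde J$.

\medskip
Step 2. The correspondence between states.

Fix $s\in(0,T)$. Call a pair $(\varrho,\tilde\varrho)$ of continuous functions with Gaussian decay \emph{matched at $s$} if
\[
\int\varrho\,u^\varphi(s,\cdot)\,dx=\int\tilde\varrho\,\tilde u^\varphi(s,\cdot)\,dx\qquad\text{for all }\varphi\in\mathcal D.
\]
By (\ref{J}), the pair $(\rho_s,\tilde\rho_s)$ is matched.

Apply Proposition \ref{front} with the sign $+$, $s_0=s$ and $\gamma_{i,n}=\gamma_i$. The set $\mathcal E$ and the terminal values $\beta_n$ are the same in both models. Since $v_n=u^{\varphi+\beta_n}-u^\varphi-u^{\beta_n}$, every matched pair satisfies $\int\varrho v_n=\int\tilde\varrho\tilde v_n$ at time $s$. Multiply by $n$ and use dominated convergence. We obtain
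\begin{equation}\label{moments}
\int\max_i(\phi_{p_i}-\gamma_i)^+\varrho\,k^\varphi\,dx
=\int\max_i(\tilde\phi_{p_i}-\gamma_i)^+\tilde\varrho\,\tilde k^\varphi\,dx .
\end{equation}
Replace each $\gamma_i$ by $\gamma_i+t$ and take the right derivative at $t=0$. The signed measures $\varrho k^\varphi dx$ and $\tilde\varrho\tilde k^\varphi dx$ then give equal masses to $\bigcup_i\{\phi_{p_i}>\gamma_i\}$ and $\bigcup_i\{\tilde\phi_{p_i}>\gamma_i\}$. Letting $\gamma_1\to-\infty$ shows that their total masses agree. So all joint distribution functions agree. With the same sequence $(p_j)$ in Lemma \ref{sep} for both models, this means that
\begin{equation}\label{push}
\Xi_*(\varrho\,k^\varphi dx)=\tilde\Xi_*(\tilde\varrho\,\tilde k^\varphi dx).
\end{equation}

For the pair $(\rho_s,\tilde\rho_s)$ and $\varphi=\psi$, both densities are strictly positive. Comparing supports, we find $\Xi(\R^d)=\tilde\Xi(\R^d)$. Hence $h_s=\tilde\Xi^{-1}\circ\Xi$ is a homeomorphism of $\R^d$. The difference $h_s(x)-x$ is bounded, because $\phi_p(x)-p\cdot x$ and $\tilde\phi_p(x)-p\cdot x$ are bounded. Therefore
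\[
\lambda_s(x)=\tilde k_0(s,h_s(x))/k_0(s,x)
\]
is continuous and lies between two positive constants. Define $W_s$ as in (i).

Identity (\ref{push}) says that $h_s$ carries $\varrho k^\varphi dx$ to $\tilde\varrho\tilde k^\varphi dx$. We use it in two ways. First take the pair $(\rho_s,\tilde\rho_s)$ and compare a general $\varphi$ with $\psi$. The relative densities $k^\varphi/k_0$ and $\tilde k^\varphi/\tilde k_0$ are continuous and must correspond under $h_s$. Thus
\begin{equation}\label{kk}
\tilde k^\varphi(s,\cdot)=W_sk^\varphi(s,\cdot)\qquad\text{for all }\varphi\in\mathcal D .
\end{equation}
Next take $\varphi=\psi$ and any pair matched at $s$, and integrate $\chi/k_0$. This gives
\begin{equation}\label{match}
\int\varrho\,\chi\,dx=\int\tilde\varrho\,W_s\chi\,dx
\end{equation}
for every continuous $\chi$ of exponential growth.

\medskip
Step 3. More matched pairs.

For the terminal value $-e^{np\cdot x}$ we have $k=Ne_n^p$, where $e_n^p$ has the sign $-$. By (\ref{ly}) and (\ref{rough}), $n^{-2}\log k(s,x)\to A_p^-(s)$. So (\ref{kk}) implies $A_p^-=\tilde A_p^-$.

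Let $0<r<s<T$. Apply Proposition \ref{switch} with the sign $-$ and $\alpha=A_p^-(r)$. The switching time is $r$ in both models. For each $x$ and large $n$, the entry of sign $-$ is active at $(s,x)$. Hence
\[
k^{\varphi-\beta_n}(s,x)-k^{-\beta_n}(s,x)=-NV_n(s,x)\to-\big(NP^-_{r,s}u^\varphi(r,\cdot)\big)(x),
\]
where $N$ is taken at time $s$. By (\ref{kk}),
\[
\lambda_s(x)\big(NP^-_{r,s}u^\varphi(r,\cdot)\big)(x)
=\big(\tilde N\tilde P^-_{r,s}\tilde u^\varphi(r,\cdot)\big)(h_s(x)).
\]
In other words, for every $x$ the pair
\begin{equation}\label{sensor}
\varrho=\lambda_s(x)\,(N\Gamma_-)(s,x;r,\cdot),\qquad
\tilde\varrho=(\tilde N\tilde\Gamma_-)(s,h_s(x);r,\cdot)
\end{equation}
is matched at $r$. Here $N$ and $\tilde N$ act on the first space variable.

\medskip
Step 4. The correspondence between solutions.

Let $\varphi\in C_c^\infty$ and $\eta=\tilde u^\varphi(r,\cdot)-W_ru^\varphi(r,\cdot)$. By (C3) and the bounds on $h_r$ and $\lambda_r$, the continuous function $\eta$ has Gaussian decay. For the pair (\ref{sensor}), the matching property and (\ref{match}) give
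\[
\int\tilde\varrho\,\tilde u^\varphi(r,\cdot)\,dx=\int\varrho\,u^\varphi(r,\cdot)\,dx=\int\tilde\varrho\,W_ru^\varphi(r,\cdot)\,dx .
\]
So $\int\tilde\varrho\eta\,dx=0$. Since $h_s$ is onto, $\tilde N\tilde P^-_{r,s}\eta=0$ on $\R^d$. The function $\tilde P^-_{r,s}\eta$ has Gaussian decay, so it vanishes by (F4). Letting $s\downarrow r$, we get $\eta=0$. By (C1), identity (\ref{concl}) holds for all $\varphi\in\mathcal D$ in the homogeneous models.

\medskip
Step 5. The operators.

Apply (\ref{concl}) to $\varphi\pm\beta_n$ and to $\pm\beta_n$, subtract, and use Proposition \ref{switch} with switching time $r$. This gives
\begin{equation}\label{inter0}
\tilde P^\pm_{r,s}\tilde u^\varphi(r,\cdot)=W_sP^\pm_{r,s}u^\varphi(r,\cdot).
\end{equation}
So $\lambda_s(x)\Gamma_\pm(s,x;r,\cdot)$ and $\tilde\Gamma_\pm(s,h_s(x);r,\cdot)$ are matched at $r$. By (\ref{match}),
\begin{equation}\label{inter}
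\tilde P^\pm_{r,s}W_r=W_sP^\pm_{r,s},\qquad 0<r<s<T,
\end{equation}
on continuous functions of exponential growth. Letting $r\downarrow0$ in (\ref{inter0}), we also get $\tilde P^\pm_{0,s}\varphi=W_sP^\pm_{0,s}\varphi$.

To prove smoothness, let $\pi_s$ be the map with components $P^+_{r,s}x_j/P^+_{r,s}1$. The function $P^+_{r,s}x_j-x_jP^+_{r,s}1$ vanishes at $s=r$. It solves a linear equation whose source is bounded with all its derivatives. Hence $\|\pi_s-\mathrm{id}\|_{C^1}=O(s-r)$, and $\pi_s$ is a diffeomorphism when $s-r$ is small. By (\ref{inter}), the components of $\pi_s\circ h_s^{-1}$ are
\[
\tilde P^+_{r,s}W_rx_j\big/\tilde P^+_{r,s}W_r1,
\]
and these are jointly smooth for $s>r$. Thus $h_s^{-1}$ is jointly smooth. By symmetry, so is $h_s$. Applying (\ref{inter}) to the constant $1$ shows that $\lambda_s$ is jointly smooth.

Finally, apply (\ref{inter}) to a test function and differentiate at $s=r$. This gives $(\partial_s-\tilde L_\pm)W=W(\partial_s-L_\pm)$.

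\medskip
Step 6. General generators.

We return to the original models, keeping the time change and the operators $W_s$ found above. From now on $u^\varphi$ and $k^\varphi$ refer to the original models, while $k_0$ and $\tilde k_0$ keep their meaning.

Waves do not involve $f_\pm$. For waves of sign $+$ with the same initial value, the equality of the homogeneous data therefore gives
\[
\int\rho_s\,w_n(s,\cdot)\,dx=w_n(T,0)=\tilde w_n(T,0)=\int\tilde\rho_s\,\tilde w_n(s,\cdot)\,dx .
\]
By Proposition \ref{switch}, applied to $\Phi(\varphi+\beta_n)-w_n(T,0)$, the pair $(\rho_s,\tilde\rho_s)$ is matched for the original models. So $\int\rho_sv_n=\int\tilde\rho_s\tilde v_n$ at time $s$. Proposition \ref{front} now gives (\ref{moments}) and (\ref{push}) for this pair, with the same maps $\Xi$ and $\tilde\Xi$. Comparing with $k_0$ and $\tilde k_0$ as in Step 2, we obtain (\ref{kk}) for the original models.

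By Duhamel's formula and Step 5,
\begin{align*}
W_su^\varphi(s,\cdot)&=W_sP^+_{0,s}\varphi+\int_0^sW_sP^+_{r,s}k^\varphi(r,\cdot)dr\\
&=\tilde P^+_{0,s}\varphi+\int_0^s\tilde P^+_{r,s}\tilde k^\varphi(r,\cdot)dr=\tilde u^\varphi(s,\cdot).
\end{align*}
This proves (i).

\medskip
Step 7. Proof of (ii).

Affine functions of $x$ now solve both homogeneous equations. Step 4, applied to $\varphi=1$ and $\varphi=x_j$, shows that $\lambda_s=1$ and $h_s=\mathrm{id}$. By (i), $a_\pm=\tilde a_\pm$ and $u^\varphi=\tilde u^\varphi$ for all $\varphi\in\mathcal D$.

Fix $s_0\in(0,T)$ and $x\in\R^d$. If $\varphi$ is affine, then $u^\varphi-\varphi$ solves an equation of the form (\ref{pde}) with zero initial value and generators bounded by $\sup|f_\pm|$. By the maximum principle and Theorem \ref{reg}(a), its value and gradient at $(s_0,x)$ are bounded independently of $\varphi$. So the map
\[
(\varphi(x),D\varphi)\mapsto(u^\varphi,Du^\varphi)(s_0,x)
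\]
of $\R^{1+d}$ is at bounded distance from the identity. It is continuous by Lemma \ref{rep} and Theorem \ref{reg}(a). By Brouwer's theorem it is onto. Given $(y,z)$, choose $\varphi$ with $(u^\varphi,Du^\varphi)(s_0,x)=(y,z)$.

Fix a sign, a vector $p\in\mathcal E$ and $\varepsilon>0$. Let $w_n$ be the multiple of $e_n^p$ with $w_n(s_0,x)=\varepsilon/n$. By (\ref{fine}), it has the form required in Proposition \ref{front}, with $\tau(x)=0$. Put $u_n=u^{\varphi\pm\beta_n}$, and let $\ell$ be the tangent plane of $u^\varphi(s_0,\cdot)$ at $x$. By (\ref{dur}),
\[
u_n=\ell\pm w_n+o(1/n)\qquad\text{on }(s_0-n^{-2},s_0]\times B_{1/n}(x).
\]
At the point $(s_0,x)$, Lemma \ref{micro}(i) gives
\[
u_n\to y,\qquad |Du_n-z|\leq C\varepsilon,\qquad \pm Nu_n\to\infty .
\]
The function $u_n$ solves both equations, and the generators are bounded. For large $n$, both maxima at $(s_0,x)$ are therefore attained by the entry of sign $\pm$. Hence $f_\pm[u_n]=\tilde f_\pm[u_n]$ at that point. Letting $n\to\infty$ and then $\varepsilon\to0$, we obtain $f_\pm(s_0,x,y,z)=\tilde f_\pm(s_0,x,y,z)$.
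\end{proof}

When the linear part is known, no uncertainty is needed. The following theorem concerns the Markovian form of the classical equation (\ref{bsde}).

\begin{theorem}\label{classical}
Let $L$ be an elliptic operator as in (H1). Let $f$ and $\tilde f$ satisfy the conditions imposed on $f_+$ in (H3). Suppose that the solutions of
\[
\partial_su=Lu+f[u],\qquad \partial_s\tilde u=L\tilde u+\tilde f[\tilde u],\qquad u(0,\cdot)=\tilde u(0,\cdot)=\varphi
\]
satisfy $u(T,0)=\tilde u(T,0)$ for all $\varphi\in C_c^\infty(\R^d)$. Then $f=\tilde f$.
\end{theorem}

\begin{proof}
We use waves of sign $+$ for $L$. The bounds in (\ref{ly}) that do not involve $N$ remain valid, and so do Lemmas \ref{micro}(ii), \ref{phase} and \ref{sep}. The residual is now $f[u+w_n]-f[u]$, and it satisfies (\ref{resb}). In the proofs of Propositions \ref{switch} and \ref{front}, the ellipticity of $N$ served only to select one entry of the maximum. Hence both convergence statements hold here. Step 6 then applies with $\Xi=\tilde\Xi$ and $\rho_s=\tilde\rho_s$. It gives $k^\varphi=\tilde k^\varphi$ and $u^\varphi=\tilde u^\varphi$ for all $\varphi\in\mathcal D$. Therefore $f[u^\varphi]=\tilde f[u^\varphi]$.

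It remains to attain every $(y,z)$ at a given point $(s,x)$ with $s>0$. The linear map $\varphi\mapsto(P_{0,s}\varphi,DP_{0,s}\varphi)(x)$ is onto $\R^{1+d}$. Otherwise, for some $(\alpha_0,\alpha)\neq0$, the solution $(\alpha_0+\alpha\cdot D_x)\Gamma(s,x;r,\cdot)$ of the adjoint equation would vanish at $r=0$. Backward uniqueness holds for rapidly decreasing solutions of linear parabolic equations with smooth bounded coefficients \cite{LM}. So this solution would vanish for all $r<s$, which is impossible as $r\uparrow s$.

Choose a space of terminal values of dimension $1+d$ on which this map is bijective. The value and gradient of $u^\varphi-P_{0,s}\varphi$ at $(s,x)$ are bounded and continuous in $\varphi$. Brouwer's theorem completes the proof, as in Step 7.
\end{proof}

\begin{remark}
Theorem \ref{main} fails if $a_+=a_-$. Let $d=1$, and let $C(t,x)=E(\sqrt2B^0_t-x)^+$ for a classical Brownian motion $B^0$. For a small nonzero $\zeta\in C_c^\infty((0,T)\times\R)$, put
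\[
a(T-t,x)=\frac{\partial_t(C+\zeta)(t,x)}{\partial_{xx}(C+\zeta)(t,x)} .
\]
The diffusion with generator $a\partial_{xx}$ has the density $\partial_{xx}(C+\zeta)$. Its law at time $T$ is therefore the same as for $a\equiv1$. Yet $a$ is not a time change of the constant $1$.
\end{remark}

\begin{remark}
The changes of variables in Theorem \ref{main} cannot be removed. Every time change preserves $\Phi$. In (i), take any smooth $h_s$ and $\lambda_s$ that equal $\mathrm{id}$ and $1$ outside a compact subset of $(0,T)\times\R^d$. They transform a homogeneous model into another one with the same $\Phi$. When lower order terms are present, Theorem \ref{main} identifies the generators only along solutions. We do not know whether every value $(y,z)$ is attained in that case.
\end{remark}

\renewcommand{\refname}{\large References}
\end{document}
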